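\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\ol}{\overline{\lambda}}
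\newcommand{\unit}{(\mathrm{unit})}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[Tropical curves in abelian surfaces via periods]
{Realization of tropical curves\\ in abelian surfaces via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishinou determined which 3-valent tropical curves in a real two-dimensional
torus lift to a degenerating family of complex tori, and counted the lifts
through a rigid configuration of points. We give a short proof of both theorems.
In plumbing coordinates, the lifts are the solutions of a finite system of
holomorphic equations whose leading term is a homomorphism of algebraic tori.
Riemann's bilinear relation identifies one of the equations with the
realizability condition, and the implicit function theorem solves the others.
The periods of the family need not be monomials.
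\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Realization problem}
When complex tori degenerate completely, a family of curves in them determines a
balanced graph in a real torus. The realization problem asks which graphs arise
in this way, and from how many families. The correspondence theorems for toric
varieties \cite{Mi1,NS,Ty} treat graphs for which the linear equations on the
vertices and edge lengths are independent. For a graph in a real
two-dimensional torus these equations always satisfy a relation, and the
associated degenerate curve has a non-zero obstruction space.

Nishinou \cite{Ni} solved the problem for 3-valent graphs. He first constructs a
degenerate curve, correcting the mismatches between its components one prime at
a time. He then shows that its logarithmic deformations are unobstructed to
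every order, by a semiregularity computation on local branched covers. Finally,
he counts the degenerate curves and their log structures.

The proof given here needs neither obstruction theory nor a degeneration of the
target. It has three steps.
\begin{enumerate}
\item Plumb one projective line for each vertex. Each of the resulting curves
carries a differential whose periods around the necks are the weight vectors.
Exponentiating its integral gives a map on each pair of pants. That these maps
glue is a finite system of equations.
\item Riemann's bilinear relation holds on every plumbed curve, whether or not
the maps glue. It shows that one combination of the equations does not involve
the unknowns. This combination is the realizability condition.
\item The leading term of the remaining equations is a surjective homomorphism
of algebraic tori, so the implicit function theorem solves them. With point
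constraints it is an isogeny, whose degree is the multiplicity.
\end{enumerate}
The results on curves which we use are three textbook facts, stated in
Subsection \ref{subsec:plumbing}.

\subsection{Main results}
Let $N=\bbZ^2$ and $T=N\otimes\bbC^*=(\bbC^*)^2$. Let $B$ be a small disc with
coordinate $t$, let $B^\times=B\setminus\{0\}$, and let $k=\bbC\{t\}[t^{-1}]$.
Fix linearly independent vectors $\ol_i=(n_{i1},n_{i2})\in N$, $i=1,2$, and
convergent power series $\alpha_{ij}$ with $\alpha_{ij}(0)\ne0$. Let $\oL$ be
the lattice generated by the $\ol_i$, and let $\Lambda$ be the group of sections
of $T\times B^\times$ generated by
\[
\lambda_i=(\alpha_{i1}t^{n_{i1}},\,\alpha_{i2}t^{n_{i2}}),\qquad i=1,2.
\]
We put
\[
\cX^\times=(T\times B^\times)/\Lambda,\qquad S=N_\bbR/\oL .
\]
A \emph{parametrized holomorphic curve} is a map $f\colon\cC^\times\to\cX^\times$
from a smooth projective curve over a finite extension of $k$.

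Let $h\colon\Gamma\to S$ be a \emph{3-valent parametrized tropical curve}. This
means that $\Gamma$ is a finite connected 3-valent metric graph, and that $h$ is
a locally injective map which sends vertices to integer points, has constant
derivative $w_e\in N$ along each oriented edge $e$, and is balanced: the three
\emph{weight vectors} $w_e$ leaving a vertex add up to zero. The genus
$g=b_1(\Gamma)$ is at least two. Let $W_e$ be the greatest common divisor of the
entries of $w_e$, and let $\delta$ be that of all the $W_e$. For a vertex $v$,
put $W_v=\abs{\det(w_e,w_{e'})}$, where $e$ and $e'$ are two of the edges
leaving $v$.

Take a fundamental parallelogram $\Delta$ spanned by $\ol_1$ and $\ol_2$, with
sides $B_1=B_3+\ol_1$ and $B_2=B_4+\ol_2$, in general position with respect to
the periodic lift of $h$ to $N_\bbR$. Let $(a_i,b_i)$ and $(c_j,d_j)$ be the
outward weight vectors of the lifted edges crossing $B_1$ and $B_2$,
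respectively, and set
\[
\sigma=\prod_i\alpha_{12}^{a_i/\delta}\alpha_{11}^{-b_i/\delta}\cdot
       \prod_j\alpha_{22}^{c_j/\delta}\alpha_{21}^{-d_j/\delta}\in\bbC\{t\}.
\]
The curve $h$ is \emph{realizable} if it is the tropicalization of a
parametrized holomorphic curve, see Section \ref{sec:trop}.

\begin{thm}\label{thm:real}
A 3-valent parametrized tropical curve $h\colon\Gamma\to S$ is realizable if and
only if $\sigma=(-1)^{\sum_v W_v/\delta}$. This sign is always equal to $1$.
\end{thm}

For the count, choose points $v_1,\dots,v_g$ in the interiors of edges of
$\Gamma$ whose images $p_i=h(v_i)$ are integer points. Let $\Gamma'$ be the
graph obtained by making them vertices. Assume that they make $h$ \emph{rigid}:
the positions of the vertices and the lengths of the edges of $\Gamma'$ cannot
be varied while keeping the weight vectors and the conditions $h(v_i)=p_i$.
Let $x_i$ be a $k$-point of $\cX^\times$ over $p_i$, that is, a point whose two
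coordinates have orders in $t$ forming a lift of $p_i$ to $N$. Writing
$\partial^-e$ and $\partial^+e$ for the tail and the head of $e$, define
\begin{align*}
G\colon\Map(V(\Gamma'),N)&\longrightarrow
   \bigoplus_{e\in E(\Gamma')}N/\bbZ w_e\ \oplus\ N^g,\\
\phi&\longmapsto
   \bigl((\phi(\partial^+e)-\phi(\partial^-e))_e,\ (\phi(v_i))_i\bigr),
\end{align*}
and let $G_{\bbC^*}=G\otimes\bbC^*$.

\begin{thm}\label{thm:mult}
Let $h$ be realizable and rigid as above. Up to isomorphism and extension of the
base field, the number of parametrized holomorphic curves which pass through
$x_1,\dots,x_g$ and tropicalize to $h$ is
\[
\abs{\Ker G_{\bbC^*}}\cdot\prod_{e\in E(\Gamma')}W_e .
\]
\end{thm}

As in \cite[Section 5]{Ni}, a curve is counted together with points $s_i$ lying
over $v_i$ such that $f(s_i)=x_i$. For general $x_i$ these points are no extra
data, see Subsection \ref{subsec:marking}.

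For constant $\alpha_{ij}$, these are the two main theorems of \cite{Ni}. The
proof there uses the constancy of the $\alpha_{ij}$ to construct the obstruction
cocycle. We do not need this assumption, nor any genericity of the $x_i$.

\subsection{Related works}
To our knowledge, \cite{Ni} contains the only previous proof of these theorems.
Blomme's enumerative work \cite{Bl1,Bl2} takes them as input. In \cite{Bl1} he
proved that $\sum_v W_v/\delta$ is even and that the multiplicity equals
$\delta\prod_vW_v$. In \cite[Section 4.2]{Bl2} he points out that $\sigma=1$
amounts to the Riemann bilinear relation for the surface, and that its necessity
follows from the Menelaus condition of \cite{Mi2}. We apply the bilinear
relation to the source instead, over its whole deformation space, and this gives
sufficiency as well.

The closest method is that of Lang \cite{La}. He proves Mikhalkin's approximation
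theorem for regular tropical curves in $\bbR^n$ by adjusting the moduli of a
Riemann surface until certain differentials have the periods of logarithmic
derivatives. He also reports that Mikhalkin's own argument uses the Abel--Jacobi
theorem. Speyer \cite{Sp} lifts curves of genus zero and one by explicit
parametrizations, and Halle and Rose \cite{HR} lift curves of genus two in
abelian surfaces through their Jacobians. The idea of building the source first
and recovering the map from its periods belongs to these works.

Lemma \ref{lem:neck} is a form of the classical asymptotics of periods
\cite{Fa,Ya,HN}, and we include a proof. Tropicalization by stable models and
homomorphisms of tori like our $\Phi$ appear in \cite{Ty}, following \cite{NS}.
Lemma \ref{lem:image} is an integral version of the linear algebra in
\cite[Section 4.3]{Ni}. The sign at a vertex in Corollary \ref{cor:sign} is the
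one found in \cite{Mi2} and \cite[Section 3]{Ni}.

\subsection{Notation}
We work in the analytic category and shrink $B$ without mention. Let $V$ be the
set of vertices of $\Gamma$, and $E$ the set of edges, each with a fixed
orientation. Thus $\abs V=2g-2$ and $\abs E=3g-3$. Let $E^\pm$ be the set of
edges with either orientation. The reverse of $e$ is $\bar e$, so
$w_{\bar e}=-w_e$, and the length of $e$ is $\ell_e$.

For $z\in\bbC^*$, $m,n\in N$ and $x\in T$, we write
\[
z^n=(z^{n_1},z^{n_2})\in T,\qquad
\langle m,x\rangle=x_2^{m_1}x_1^{-m_2}\in\bbC^* .
\]
The maps $\langle m,\cdot\,\rangle$ are the characters of $T$. We have
$\langle m,z^n\rangle=z^{\det(m,n)}$, and
$\langle m,\exp p\rangle=\exp\det(m,p)$ for $p\in N_\bbC$.

A \emph{unit} is a germ of a holomorphic map to an algebraic torus. A unit in
the variable $t$ is understood to be holomorphic at $t=0$. The elements of
$\Lambda$ are $\alpha(\mu)t^\mu$, $\mu\in\oL$, where $\alpha$ is the homomorphism
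from $\oL$ to $T$-valued units with $\alpha(\ol_i)=(\alpha_{i1},\alpha_{i2})$.
Two sections of $T\times B^\times$ with the same image in $\cX^\times$ differ by
an element of $\Lambda$. Comparing orders in $t$, we see that for $\mu\in\oL$
and a unit $y(t)$,
\begin{equation}\label{eq:lattice}
t^\mu y\equiv1 \bmod\Lambda\quad\Longleftrightarrow\quad y=\alpha(\mu).
\end{equation}

\section{Tropicalization of curves via stable models}\label{sec:trop}

The three weight vectors leaving a vertex are not collinear, since otherwise two
of them would point the same way and $h$ would not be locally injective. Hence
the balancing condition is the only linear relation among them, up to scale, and
no edge is a loop.

A finite extension of $k$ amounts to a base change $t\mapsto t^n$. It multiplies
$\oL$, $h$ and all lengths by $n$, and it affects neither the weight vectors nor
the condition $\sigma=1$. We may therefore assume that all edges of $\Gamma$,
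and of $\Gamma'$, have integer length.

Let $h_v\in N$ be the lift of $h(v)$ lying in $\Delta$, and put
\[
\mu_e=h_{\partial^-e}+\ell_ew_e-h_{\partial^+e}\in\oL .
\]

\begin{defin}\label{def:real}
A \emph{realization} of $h$ over $B$ is a family of stable curves $\cC\to B$,
smooth over $B^\times$, together with a map $f\colon\cC^\times\to\cX^\times$ over
$B^\times$ and an identification of the dual graph of the central fiber with
$\Gamma$, such that the following hold.
\begin{enumerate}
\item The components $P_v$, $v\in V$, of the central fiber are projective lines.
\item Near a point of $P_v$ which is not a node,
$f\equiv t^{h_v}\cdot\unit\bmod\Lambda$.
\item Near the node $e$, the family is $zz'=t^{\ell_e}$, where $z$ restricts to
a coordinate on $P_{\partial^-e}$, and
$f\equiv t^{h_{\partial^-e}}z^{w_e}\cdot\unit\bmod\Lambda$.
\end{enumerate}
A parametrized holomorphic curve \emph{tropicalizes to} $h$ if, after a base
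change, its stable model is a realization of $h$.
\end{defin}

The function $z$ in (3) is determined up to a unit. A point $s$ of $\cC^\times$
extends to a section of $\cC$. We say that $s$ \emph{lies over} $v$ if the
section meets $P_v$ away from the nodes. If it passes through the node $e$ and
$z(s)=t^r\cdot\unit$, we say that $s$ lies over the point of $e$ at distance $r$
from $\partial^-e$. By (2) and (3), if $s$ lies over $p\in\Gamma$, then $f(s)$
lies over $h(p)$.

\begin{rem}
In \cite{Ni} the same notion is expressed by means of the Mumford family
\cite{Mu} attached to a polyhedral decomposition of $S$ containing $h(\Gamma)$
in its 1-skeleton. There $f$ is to extend to a nodal model whose central fiber
is a pre-log curve: it has rational components, its dual graph is the induced
subdivision $\widehat\Gamma$ of $\Gamma$, and it meets the toric boundary only at
its nodes, in the interior of the stratum given by $h(e)$ and with contact order
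$W_e$ on both branches.

In the toric chart of a vertex this is condition (2). The chart of an edge of
lattice length $m$ is $\{xy=t^m\}\times\bbC^*$. There the requirement reads
$x=z^{W_e}\cdot\unit$ and $y=z'^{\,W_e}\cdot\unit$ with $zz'=t^{m/W_e}$, which is
condition (3). So the pre-log condition is (1)--(3) for $\widehat\Gamma$. These
conditions are insensitive to subdivision. Indeed, inserting a vertex at
distance $r$ from $v=\partial^-e$ means blowing up the ideal $(z,t^r)$, we have
$t^{h_v}z^{w_e}=t^{h_v+rw_e}(z/t^r)^{w_e}$, and units along the exceptional curve
descend by normality. Thus the two notions agree.
\end{rem}

We define a character $\chi$ of $T^E$ and a $T^E$-valued unit $\bm\alpha(t)$ by
\[
\chi(x)=\prod_{e\in E}\langle w_e/\delta,\,x_e\rangle,\qquad
\bm\alpha=(\alpha(\mu_e))_{e\in E}.
\]

\begin{lem}\label{lem:sigma}
We have $\chi(\bm\alpha)=\sigma$.
\end{lem}
\begin{proof}
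The lift of $e$ starting in $\Delta$ ends in $\Delta+\mu_e$. So $\mu_e$ is a sum
of terms $\pm\ol_i$, one for each crossing of $e$ with the image of $B_i$ in $S$,
$i=1,2$. The outward weight vector at the crossing is $\pm w_e$, with the same
sign. The crossing therefore contributes
$\langle\pm w_e/\delta,(\alpha_{i1},\alpha_{i2})\rangle$ to $\chi(\bm\alpha)$,
and this is its factor in $\sigma$.
\end{proof}

\section{Construction of local maps on plumbed curves}\label{sec:local}

This section depends only on the graph $\Gamma$ and its weight vectors.

\subsection{The plumbing family}\label{subsec:plumbing}
For each vertex $v$, take $P_v=\bbP^1$ with coordinate $\zeta$. To the three
edges leaving $v$, assign the points $0$, $1$, $\infty$ and the coordinates
\[
z_e=\zeta,\qquad z_e=1-\zeta,\qquad z_e=1/\zeta,
\]
respectively. The three discs $\abs{z_e}<1/3$ are disjoint. Let $D\subset\bbC^E$
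be a polydisc about $0$ of radius less than $1/12$, with coordinates
$q_e=q_{\bar e}$. Put
\begin{align*}
\cP_v&=\{(\zeta,q)\in P_v\times D:\ \abs{z_e}>3\abs{q_e}
        \text{ for all $e$ leaving $v$}\},\\
\cN_e=\cN_{\bar e}&=\{(z_e,z_{\bar e},q)\in\bbC^2\times D:\
        \abs{z_e},\abs{z_{\bar e}}<1/3,\ z_ez_{\bar e}=q_e\}.
\end{align*}
For each $e\in E^\pm$, identify the part $z_e\neq0$ of the neck $\cN_e$ with the
part $\abs{z_e}<1/3$ of $\cP_{\partial^-e}$. The result is a family
$\pi\colon\cY\to D$ of stable curves $C_q$ of genus $g$. The curve $C_q$ is smooth
when no $q_e$ vanishes, and $C_0=\bigcup_vP_v$ has dual graph $\Gamma$. Let $o_e$
be the node of $C_0$ corresponding to $e$, and let $\gamma_e\subset C_q$ be the
counterclockwise circle $\abs{z_e}=1/4$.

We use the following standard facts.
\begin{enumerate}
\item[(A)] The family $\pi$ is the universal deformation of $C_0$. That is, a
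family of stable curves over $B$ whose central fiber is identified with $C_0$ is
the pullback of $\pi$ by a unique germ $q\colon(B,0)\to(D,0)$, through a unique
isomorphism extending the identification \cite[Chapter XI, \S\S3--4]{ACG}.
\item[(B)] Let $\omega_\pi$ be the relative dualizing sheaf, which is generated
by $dz_e/z_e$ on $\cN_e$. Then $\pi_*\omega_\pi$ is a vector bundle of rank $g$
with fibers $H^0(C_q,\omega_{C_q})$
\cite[Chapter X, \S2 and Chapter XIII, \S2]{ACG}.
\item[(C)] If $\omega_1,\omega_2$ are holomorphic 1-forms on a compact Riemann
surface and $\gamma_j,\beta_j$ is a symplectic basis of its first homology, then
\[
\sum_j\Bigl(\int_{\gamma_j}\omega_1\int_{\beta_j}\omega_2
 -\int_{\gamma_j}\omega_2\int_{\beta_j}\omega_1\Bigr)=0 .
\]
This is Riemann's first bilinear relation \cite[Chapter 2, \S2]{GH}.
\end{enumerate}

\subsection{The local maps and their ratios}

\begin{lem}\label{lem:omega}
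After shrinking $D$, each $C_q$ carries a unique $N_\bbC$-valued section
$\omega_q$ of its dualizing sheaf such that
$\int_{\gamma_e}\omega_q=2\pi i\,w_e$ for all $e\in E^\pm$. It depends
holomorphically on $q$.
\end{lem}
\begin{proof}
The space $H_1(\Gamma,\bbC)\cong\bbC^g$ consists of the families
$(c_e)_{e\in E^\pm}$ which satisfy $c_{\bar e}=-c_e$ and are balanced at each
vertex. On a smooth $C_q$ the classes of the $\gamma_e$ satisfy the same
relations. So integration along the $\gamma_e$ is a map of vector bundles
$\pi_*\omega_\pi\to H_1(\Gamma,\bbC)\otimes\mathcal O_D$, and both have rank $g$
by (B). It is injective at $q=0$, because a form on $\bbP^1$ with at most simple
poles and no residues is zero. Hence it is an isomorphism near $0$. Finally,
$(w_e)$ lies in $H_1(\Gamma,\bbC)\otimes N$ by the balancing condition.
\end{proof}

Let $w_1,w_2,w_3$ be the weight vectors of the edges at $0,1,\infty\in P_v$. The
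periods of $\omega_q$ on a fiber of $\cP_v$ lie in $2\pi iN$. Therefore
\[
F_v(\zeta,q)=(1/2)^{w_1+w_2}\exp\int_{1/2}^{\zeta}\omega_q
\]
is a well-defined holomorphic map $\cP_v\to T$, and $d\log F_v=\omega_q$ on the
fibers.

\begin{lem}\label{lem:neck}
For $e\in E^\pm$, the map $z_e^{-w_e}F_{\partial^-e}$ extends to a holomorphic
map $A_e\colon\cN_e\to T$. There is a holomorphic map $U_e\colon D\to T$ such
that $A_e=U_e(q)A_{\bar e}$. On the neck $e$ of $C_q$, for $q_e\ne0$, we have
\begin{equation}\label{eq:ratio}
F_{\partial^-e}/F_{\partial^+e}=q_e^{w_e}\,U_e(q).
\end{equation}
\end{lem}
\begin{proof}
Write $z=z_e$ and $z'=z_{\bar e}$. In the coordinates $z$, $z'$ and $q_{e'}$,
$e'\ne e,\bar e$, the neck $\cN_e$ is a union of polydiscs centered at the origin.
So we have a normally convergent expansion
\[
\omega_q=\sum_{m,n\ge0}c_{mn}\,z^mz'^{\,n}\,\frac{dz}{z},
\]
where the $c_{mn}$ are functions of the $q_{e'}$. Integration along $\gamma_e$
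gives $\sum_m c_{mm}q_e^m=w_e$. Hence, on the fibers,
\[
\omega_q=w_e\frac{dz}{z}+d\psi,\qquad
\psi=\sum_{m\ne n}\frac{c_{mn}}{m-n}\,z^mz'^{\,n},
\]
and $\psi$ is holomorphic on $\cN_e$. Thus $z^{-w_e}F_{\partial^-e}\exp(-\psi)$
is constant on each annulus $3\abs{q_e}<\abs z<1/3$. Its value $c(q)$ is
holomorphic on $D$, as one sees at $z=1/4$. We take $A_e=c(q)\exp\psi$.

For $q_e\ne0$, the ratio
$F_{\partial^-e}/F_{\partial^+e}=(zz')^{w_e}A_e/A_{\bar e}$ is constant on the
neck of $C_q$, since its logarithmic differential vanishes. Let $U_e(q)$ be the
value of $A_e/A_{\bar e}$ at $z=1/4$. Then \eqref{eq:ratio} holds, and
$A_e=U_eA_{\bar e}$ everywhere by continuity.
\end{proof}

\subsection{The relation among the ratios}
Write $U=(U_e)_{e\in E}\colon D\to T^E$. The next identity takes the place of the
computation of obstructions.

\begin{prop}\label{prop:key}
We have $\chi(U(q))=1$ for all $q\in D$.
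\end{prop}
\begin{proof}
By continuity, we may assume that $C_q$ is smooth. Let $R_e=q_e^{w_e}U_e(q)$ be
the ratio \eqref{eq:ratio}. Since $\langle w_e/\delta,q_e^{w_e}\rangle=1$, we have
$\chi(U(q))=\chi(R)$.

Let $\epsilon_1,\dots,\epsilon_g\in E$ be the edges outside a spanning tree. The
circles $\gamma_{\epsilon_j}$ are disjoint and have connected complement, so they
can be completed by loops $\beta_j$ to a symplectic basis of $H_1(C_q,\bbZ)$. Put
$n_{ej}=\gamma_e\cdot\beta_j$. This is the signed number of times that $\beta_j$
runs through the neck $e$ from $\partial^-e$ to $\partial^+e$. As
$\gamma_e\cdot\gamma_{\epsilon_j}=0$ for all $j$, the class of $\gamma_e$ is
$\sum_jn_{ej}\gamma_{\epsilon_j}$. Integrating $\omega_q$, we get
\[
w_e=\sum_jn_{ej}\,w_{\epsilon_j}.
\]
The circles $\gamma_e$, $e\in E$, cut $\beta_j$ into arcs, on each of which
$\omega_q$ is some $d\log F_v$. Multiplying the contributions of the endpoints
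of these arcs, we get
\[
\exp\int_{\beta_j}\omega_q=\prod_{e\in E}R_e^{\,n_{ej}} .
\]
The two formulas give
\[
\chi(R)=\prod_j\Bigl\langle w_{\epsilon_j}/\delta,\
          \prod_{e\in E}R_e^{\,n_{ej}}\Bigr\rangle
       =\exp\Bigl(\frac1\delta\sum_j
          \det\Bigl(w_{\epsilon_j},\int_{\beta_j}\omega_q\Bigr)\Bigr).
\]
The last sum is zero by (C), applied to the two components of $\omega_q$.
\end{proof}

\begin{cor}\label{cor:sign}
We have $(-1)^{\sum_vW_v/\delta}=1$.
\end{cor}
\begin{proof}
On $P_v$, the form $\omega_0$ is $w_1\,d\zeta/\zeta+w_2\,d\zeta/(\zeta-1)$, so
$F_v(\zeta,0)=\zeta^{w_1}(1-\zeta)^{w_2}$. The maps $A_e$ for the edges at
$0,1,\infty$ therefore restrict on $P_v$ to
\begin{equation}\label{eq:A}
(1-z_e)^{w_2},\qquad(1-z_e)^{w_1},\qquad(z_e-1)^{w_2}.
\end{equation}
Since $U_e(0)=A_e(o_e)/A_{\bar e}(o_e)$, we obtain
\[
1=\chi(U(0))=\prod_{e\in E^\pm}\langle w_e/\delta,A_e(o_e)\rangle
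 =\prod_v\langle w_3/\delta,(-1)^{w_2}\rangle=\prod_v(-1)^{W_v/\delta}.
 \qedhere
\]
\end{proof}

\section{Gluing on general fibers: Proof of Theorem \ref{thm:real}}
\label{sec:gluing}

\subsection{The gluing equation}
Consider the homomorphism of algebraic tori
\[
\Phi\colon T^V\times(\bbC^*)^E\longrightarrow T^E,\qquad
\Phi(\xi,u)_e=\xi_{\partial^-e}\,\xi_{\partial^+e}^{-1}\,u_e^{w_e}.
\]
We write $ut^\ell$ for the point $(u_et^{\ell_e})_e$ of $\bbC^E$.

\begin{prop}\label{prop:equation}
The isomorphism classes of realizations of $h$ over $B$ are in bijection with
the units $(\xi(t),u(t))\in T^V\times(\bbC^*)^E$ satisfying
\begin{equation}\label{eq:glue}
\Phi(\xi,u)\,U(ut^\ell)=\bm\alpha(t).
\end{equation}
The realization attached to $(\xi,u)$ is the pullback of $\cY$ by $q=ut^\ell$,
with the map
\begin{equation}\label{eq:f}
f\equiv t^{h_v}\xi_vF_v\bmod\Lambda\quad\text{on }\cP_v .
\end{equation}
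\end{prop}
\begin{proof}
Let $(\xi,u)$ be any unit, and let $\cC$ be the pullback of $\cY$ by $ut^\ell$.
Like every family of stable curves, it is projective over $B$. Over $B^\times$ it
is smooth and covered by the $\cP_v$, which overlap exactly in the necks. By
\eqref{eq:ratio}, the two expressions \eqref{eq:f} on the neck $e$ have the ratio
\[
t^{\mu_e}\,\Phi(\xi,u)_e\,U_e(ut^\ell).
\]
By \eqref{eq:lattice}, they define a map to $\cX^\times$ if and only if
\eqref{eq:glue} holds. In that case the map is a realization: conditions (1) and
(2) are clear, and (3) holds with $z=z_e$ and $z'=z_{\bar e}/u_e$, because
$F_{\partial^-e}=z_e^{w_e}A_e$.

Conversely, take a realization $(\cC,f)$. A line with three labeled points has
no moduli and no automorphisms, so the central fiber is identified with $C_0$ in
exactly one way compatible with $\Gamma$. By (A), $\cC$ is the pullback of $\cY$
by a unique $q(t)$. The node $e$ has the two equations $z_ez_{\bar e}=q_e(t)$ and
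$zz'=t^{\ell_e}$, so $q=ut^\ell$ for a unit $u$.

For $t\neq0$, the form $d\log f$ is well defined and holomorphic on $C_{q(t)}$,
since $\Lambda$ acts by translations. By (3), its period along $\gamma_e$ is
$2\pi i\,w_e$. So it equals $\omega_{q(t)}$ by Lemma \ref{lem:omega}, and $f/F_v$
is constant on the fibers of $\cP_v$. Evaluating at $\zeta=1/2$ and using (2), we
find a unit $\xi_v$ for which \eqref{eq:f} holds. It is unique by
\eqref{eq:lattice}. By the first paragraph, $(\xi,u)$ satisfies \eqref{eq:glue}.
\end{proof}

\subsection{Description of the leading term}

\begin{lem}\label{lem:image}
The image of $\Phi$ is $K=\Ker\chi$. In particular, $K$ is a torus of dimension
$2\abs E-1$.
\end{lem}
\begin{proof}
The image is a subtorus, so it is the common kernel of the characters which are
trivial on it. Take a character $x\mapsto\prod_{e\in E}\langle m_e,x_e\rangle$
with $m_e\in N$, and put $m_{\bar e}=-m_e$. Its pullback by $\Phi$ is
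\[
\prod_{v\in V}\Bigl\langle\sum_{e\text{ leaving }v}m_e,\ \xi_v\Bigr\rangle
\cdot\prod_{e\in E}u_e^{\det(m_e,w_e)} .
\]
This is trivial if and only if the $m_e$ are balanced and $m_e=c_ew_e$ for some
$c_e=c_{\bar e}\in\bbQ$. The weight vectors at a vertex satisfy only one linear
relation, so the vectors $c_ew_e$ are balanced exactly when the three numbers
$c_e$ agree at each vertex. Since $\Gamma$ is connected, this means that all
$c_e$ equal one number $c$. The vectors $cw_e$ are all integral exactly when
$c\in\frac1\delta\bbZ$. Thus the characters trivial on the image are the powers
of $\chi$.
\end{proof}

\subsection{Solution of the gluing equation}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By Corollary \ref{cor:sign}, we must show that $h$ is realizable if and only if
$\sigma=1$. Equation \eqref{eq:glue} reads $\Psi=1$, where
\[
\Psi(\xi,u,t)=\Phi(\xi,u)\,U(ut^\ell)\,\bm\alpha(t)^{-1}\in T^E .
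\]
The map $\Psi$ is holomorphic on a neighborhood of $\{t=0\}$ in
$T^V\times(\bbC^*)^E\times B$. Lemma \ref{lem:image}, Proposition \ref{prop:key}
and Lemma \ref{lem:sigma} evaluate $\chi$ on its three factors, and give
\[
\chi(\Psi(\xi,u,t))=\sigma(t)^{-1}.
\]
So if a realization exists, over $B$ or after a base change, then $\sigma=1$.

Conversely, assume $\sigma=1$. Then $\Psi$ takes values in $K$. At $t=0$, it is
the product of the surjective homomorphism $\Phi\colon T^V\times(\bbC^*)^E\to K$
and the constant $U(0)\bm\alpha(0)^{-1}\in K$. Hence $\Psi|_{t=0}$ is a
surjective submersion onto $K$. The equation $\Psi=1$ thus has a solution at
$t=0$, and the implicit function theorem extends it to a holomorphic solution
$(\xi(t),u(t))$. By Proposition \ref{prop:equation}, this is a realization.
\end{proof}

\section{Counting realizations: Proof of Theorem \ref{thm:mult}}
\label{sec:count}

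\subsection{The multiplicity as the degree of an isogeny}
We count realizations together with points $s_i$ over $v_i$ such that
$f(s_i)=x_i$. For such a pointed curve, the identification of the dual graph
with $\Gamma$ is unique. Indeed, two identifications differ by an automorphism
$\tau$ of $\Gamma$ with $h\circ\tau=h$ and $\tau(v_1)=v_1$. Since $h$ is locally
injective, the fixed locus of $\tau$ is open and closed, so $\tau$ is the
identity.

Let $v_i$ lie on $e_i\in E$, at distance $r_i$ from $\partial^-e_i$. There is a
unique unit $y_i(t)$ such that
\[
x_i\equiv t^{\,h_{\partial^-e_i}+r_iw_{e_i}}\,y_i\bmod\Lambda .
\]
A point $s_i$ over $v_i$ on the realization $(\xi,u)$ is given by a unit
$\eta_i(t)\in\bbC^*$, through
\[
z_{e_i}=\eta_i\,t^{r_i},\qquad
z_{\bar e_i}=(u_{e_i}/\eta_i)\,t^{\ell_{e_i}-r_i}.
\]
By \eqref{eq:f} and \eqref{eq:lattice}, the condition $f(s_i)=x_i$ is
\begin{equation}\label{eq:point}
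\xi_{\partial^-e_i}\,\eta_i^{w_{e_i}}A_{e_i}(s_i)=y_i .
\end{equation}
Here $A_{e_i}(s_i)$ is holomorphic in $(u,\eta,t)$ near $t=0$. At $t=0$ it is the
constant $A_{e_i}(o_{e_i})$, because $0<r_i<\ell_{e_i}$.

Since $h$ is realizable, $\Psi$ takes values in $K$. Thus \eqref{eq:glue} and
\eqref{eq:point} together form an equation $\Psi'(\xi,u,\eta,t)=1$ with values
in $K\times T^g$, and $\Psi'|_{t=0}$ is a translate of the homomorphism
\begin{align*}
\Phi'\colon T^V\times(\bbC^*)^E\times(\bbC^*)^g&\longrightarrow K\times T^g,\\
(\xi,u,\eta)&\longmapsto
 \bigl(\Phi(\xi,u),\ (\xi_{\partial^-e_i}\eta_i^{w_{e_i}})_i\bigr).
\end{align*}

\begin{lem}\label{lem:isogeny}
The map $\Phi'$ is an isogeny of degree
$\abs{\Ker G_{\bbC^*}}\cdot\prod_{e\in E(\Gamma')}W_e$.
\end{lem}
\begin{proof}
The source has dimension $2\abs V+\abs E+g=8g-7$, and the target has dimension
$2\abs E-1+2g=8g-7$. The kernel of the differential of $\Phi'$ is defined by
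\[
\dot h_{\partial^-e}+\dot\ell_ew_e-\dot h_{\partial^+e}=0,\qquad
\dot h_{\partial^-e_i}+\dot r_iw_{e_i}=0,
\]
where $(\dot h,\dot\ell,\dot r)$ are the coordinates on the Lie algebra of the
source. These equations have real coefficients. Adding a small real solution to
$(h_v,\ell_e,r_i)$ deforms the tropical curve and preserves $h(v_i)=p_i$. By
rigidity the only solution is zero, so $\Phi'$ is an isogeny.

The edges $e_i$ are distinct. Otherwise a non-trivial character
$\langle w_{e_i},\cdot\,\rangle$ would take equal values on two of the last $g$
components of $\Phi'$, and $\Phi'$ would not be surjective. Attach the
coordinates $\eta_i$ and $u_{e_i}/\eta_i$ to the two edges of $\Gamma'$ making up
$e_i$, keep $u_e$ on the other edges, and call these coordinates $u'_e$. Put
$\xi_{v_i}=1$. This identifies $\Ker\Phi'$ with the group of
$(\xi,u')\in T^{V(\Gamma')}\times(\bbC^*)^{E(\Gamma')}$ such that
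\[
\xi_{v_i}=1\quad(1\le i\le g),\qquad
\xi_{\partial^+e}\,\xi_{\partial^-e}^{-1}=(u'_e)^{w_e}\quad(e\in E(\Gamma')).
\]
The homomorphism $\bbC^*\to T$, $z\mapsto z^{w_e}$, has cokernel
$(N/\bbZ w_e)\otimes\bbC^*$ and a kernel of order $W_e$. So forgetting $u'$ maps
$\Ker\Phi'$ onto $\Ker G_{\bbC^*}$, with a kernel of order
$\prod_{e\in E(\Gamma')}W_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
By Lemma \ref{lem:isogeny}, the equation $\Psi'=1$ has exactly $\deg\Phi'$
solutions at $t=0$, and its differential in $(\xi,u,\eta)$ is invertible at each
of them. By the implicit function theorem, each extends to exactly one unit
solving the equation. So there are $\deg\Phi'$ curves over $B$. The map $\Phi'$
is unchanged by a base change, so a base change produces no further curves.
\end{proof}

\subsection{Forgetting the marked points}\label{subsec:marking}
This last subsection is not needed for the proofs above. It shows that, for
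general constraints, the points $s_i$ are determined by the realization.

\begin{prop}
If $(y_1(0),\dots,y_g(0))\in T^g$ is general, then a realization through
$x_1,\dots,x_g$ as above has only one point over $v_i$ which maps to $x_i$.
\end{prop}
\begin{proof}
Write $e=e_i$, $z=z_e$, $z'=z_{\bar e}$ and $\rho=\langle w_e,A_e\rangle$. By
\eqref{eq:A} and $A_e=U_eA_{\bar e}$, the derivatives $a=\partial\rho/\partial z$
and $b=\partial\rho/\partial z'$ at $o_e$ are non-zero. Suppose that two distinct
points $s$ and $\tilde s$, given by $\eta_i$ and $\tilde\eta_i$, satisfy
\eqref{eq:point}. Then $\eta_i(0)^{W_e}=\tilde\eta_i(0)^{W_e}$ and
$\rho(s)=\rho(\tilde s)$. Dividing $\rho(s)-\rho(\tilde s)$ by
$z(s)-z(\tilde s)$ and using $zz'=u_et^{\ell_e}$, we get
\[
a+O(t)=(b+O(t))\,\frac{u_e\,t^{\ell_e-2r_i}}{\eta_i\tilde\eta_i}.
\]
Hence $\ell_e=2r_i$, and $(\eta_i^2/u_e)^{W_e}=(b/a)^{W_e}$ at $t=0$. The triples
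$(\xi,u,\eta)$ with $\Psi(\xi,u,0)=1$ form an algebraic set of dimension $2g$ on
which $\eta_i$ is a free coordinate. The last equation cuts out a subset of
smaller dimension, and \eqref{eq:point} at $t=0$ maps it into a proper algebraic
subset of $T^g$.
\end{proof}

Any point which maps to $x_i$ lies over $h^{-1}(p_i)$. Therefore, if
$h^{-1}(p_i)=\{v_i\}$ for all $i$ and the $x_i$ are general,
Theorem \ref{thm:mult} also counts curves without marked points.

\begin{thebibliography}{ACG}

\bibitem[ACG]{ACG}
E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, Volume II},
Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[Bl1]{Bl1}
T.~Blomme,
\emph{Tropical curves in abelian surfaces I: enumeration of curves passing
through points},
Math. Proc. Cambridge Philos. Soc. (2024), arXiv:2202.07250.

\bibitem[Bl2]{Bl2}
T.~Blomme,
\emph{A short proof of the multiple cover formula for point insertions},
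arXiv:2501.01274.

\bibitem[Fa]{Fa}
J.~Fay,
\emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GH]{GH}
P.~Griffiths and J.~Harris,
\emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[HR]{HR}
L.~H.~Halle and S.~Rose,
\emph{Tropical count of curves on abelian varieties}, arXiv:1606.03707.

\bibitem[HN]{HN}
X.~Hu and C.~Norton,
\emph{General variational formulas for abelian differentials}, arXiv:1706.05366.

\bibitem[La]{La}
L.~Lang,
\emph{Harmonic tropical morphisms and approximation}, arXiv:1501.07121.

\bibitem[Mi1]{Mi1}
G.~Mikhalkin,
\emph{Enumerative tropical algebraic geometry in $\bbR^2$},
J. Amer. Math. Soc. 18 (2005), 313--377.

\bibitem[Mi2]{Mi2}
G.~Mikhalkin,
\emph{Quantum indices and refined enumeration of real plane curves},
Acta Math. 219 (2017), 135--180.

\bibitem[Mu]{Mu}
D.~Mumford,
\emph{An analytic construction of degenerating abelian varieties over complete
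rings}, Compositio Math. 24 (1972), 239--272.

\bibitem[Ni]{Ni}
T.~Nishinou,
\emph{Realization of tropical curves in abelian surfaces}, arXiv:2007.16148.

\bibitem[NS]{NS}
T.~Nishinou and B.~Siebert,
\emph{Toric degenerations of toric varieties and tropical curves},
Duke Math. J. 135 (2006), 1--51.

\bibitem[Sp]{Sp}
D.~Speyer,
\emph{Parameterizing tropical curves I: Curves of genus zero and one},
Algebra Number Theory 8 (2014), 963--998.

\bibitem[Ty]{Ty}
I.~Tyomkin,
\emph{Tropical geometry and correspondence theorems via toric stacks},
Math. Ann. 353 (2012), 945--995.

\bibitem[Ya]{Ya}
A.~Yamada,
\emph{Precise variational formulas for abelian differentials},
Kodai Math. J. 3 (1980), 114--143.

\end{thebibliography}

\end{document}
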